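\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The critical hyperbola in the plane]{Blow-up analysis and the critical hyperbola for Hamiltonian systems of Moser--Trudinger type in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of the system
\[
\begin{cases}
-\Delta u=\la g(v),\quad -\Delta v=\la f(u)&\text{ in }\Omega\subset\R^2,\\
u=v=0&\text{ on }\partial\Omega,
\end{cases}
\]
where $f$ and $g$ grow like $e^{s^p}$ and $e^{s^q}$. We prove that Ruf's hyperbola $\frac1p+\frac1q=1$ is the dividing line for a priori bounds and for existence. Below it, solutions are a priori bounded in every smooth bounded domain, with no assumption on their energy. The same holds on the hyperbola under an explicit lower order condition, which is automatic if $p\neq q$ and $f'(0),g'(0)>0$. Above it, if $f(0)=g(0)=0$, the problem in the disc has no solution for small $\la$.
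\vskip0.2cm
{\bf Keywords:} Hamiltonian systems, Moser--Trudinger growth, a priori bounds, Liouville systems.

{\bf AMS Subject Classifications:} 35J57, 35B45, 35B44, 35B33.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the classical solutions of the Hamiltonian system
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\la a(x)g(v)&\text{ in }\Omega,\\
-\Delta v=\la b(x)f(u)&\text{ in }\Omega,\\
u,v>0\text{ in }\Omega,\quad u=v=0&\text{ on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, $\la>0$, and $a,b\in C^1(\overline\Omega)$ are positive on $\overline\Omega$. The functions $f$ and $g$ grow like $e^{s^p}$ and $e^{s^q}$, in a sense specified below.

We begin with what is known for a single equation. By the Moser--Trudinger inequality \cite{M,T} the critical growth is $e^{s^2}$, and the model problem is $-\Delta u=\la ue^{u^2}$. It has a positive solution for all $\la\in(0,\la_1)$, where $\la_1$ is the first Dirichlet eigenvalue \cite{A}. Blow-up with bounded energy was described in \cite{AS,AD,D,DT}, and energy bounds in simply connected domains were obtained recently in \cite{HWZ,CLPZ}. Grossi and Naimen \cite{GN} analysed the blow-up of nodal radial solutions.

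For systems, a curve takes the place of the critical exponent. In dimension $N\ge3$, with $f(s)=s^p$ and $g(s)=s^q$, it is the hyperbola $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$. Below it there are a priori bounds and solutions in convex domains \cite{CFM}. On and above it there are no solutions in star-shaped domains \cite{Mi}.

In the plane, the growth $p=q=2$ was treated variationally in \cite{FOR1}. Then Ruf \cite{R} derived from embeddings of Lorentz--Sobolev spaces the curve
\begin{equation}\label{hyp}
\frac1p+\frac1q=1,
\end{equation}
and found weak solutions below it, that is, for $\frac1p+\frac1q>1$. For variational results on the curve, under quantitative lower bounds on the nonlinearities, see \cite{LS}.

A priori bounds are known only in a much smaller region. Those of de Figueiredo, do \'O and Ruf \cite{FOR2,FOR3} rely on the estimates of Brezis and Merle \cite{BM} and concern exponents with $p+q\le2$. Growth which is critical in the sense of Brezis and Merle was studied further, in a ball, in \cite{BMR}. For a genuinely coupled system we know of no a priori bound when $p,q>1$, and of no result showing that solvability changes across \eqref{hyp}. So it is natural to ask whether \eqref{hyp} is really the dividing line for \eqref{P}, or only the limit of a particular functional setting. We prove that it is the dividing line.

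Some notation is needed for the statements. We say that $f$ is {\em of order} $p>0$ if $f\in C^1([0,\infty))$ is nonnegative and nondecreasing and if, for large $s$, the function $\vp=\log f$ is of class $C^2$, with $\vp'>0$ and
\begin{equation}\label{H}
\lim_{s\to\infty}\frac{s\vp''(s)}{\vp'(s)}=p-1.
\end{equation}
Examples are $se^{s^p}$ and $s^3e^{cs^p+s^r}$ with $c>0$ and $0<r<p$. Throughout the paper $f$ is of order $p$, $g$ is of order $q$, and $\psi=\log g$.

\begin{theorem}[Below the hyperbola]\label{T1}
Let $\frac1p+\frac1q>1$ and $\Lambda>0$. There is $C>0$ such that every solution of \eqref{P} with $\la\le\Lambda$ satisfies
\[
\log\big(1+f(\|u\|_\infty)+g(\|v\|_\infty)\big)\le C(1+|\log\la|).
\]
In particular, solutions are bounded in $L^\infty(\Omega)$ when $\la$ ranges in a compact subset of $(0,\infty)$.
\end{theorem}

On the hyperbola, lower order terms matter. There we assume that, for large $s$,
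\begin{equation}\label{H2}
f(s)=h_1(s)s^\alpha e^{s^p},\qquad g(s)=h_2(s)s^\beta e^{s^q},
\end{equation}
where $\alpha,\beta\in\R$ and $h_i$, $1/h_i$, $sh_i'$, $s^2h_i''$ are bounded. We set
\[
\kappa=\frac{\alpha+1}{p^2}+\frac{\beta+1}{q^2}.
\]

\begin{theorem}[On the hyperbola]\label{T2}
Assume \eqref{hyp} and \eqref{H2}.

$i)$ If $\kappa>0$, then for every $\Lambda>0$ there is $C>0$ such that every solution of \eqref{P} with $\la\le\Lambda$ satisfies
\[
\|u\|_\infty^p+\|v\|_\infty^q\le C\la^{-1/\kappa}.
\]

$ii)$ Let $\alpha,\beta$ be arbitrary. Suppose that $\liminf_{s\to0}s^{-k}f(s)>0$ for some $k<q-1$, or that $\liminf_{s\to0}s^{-k}g(s)>0$ for some $k<p-1$. Then solutions of \eqref{P} are bounded in $L^\infty(\Omega)$ when $\la$ ranges in a compact subset of $(0,\infty)$.
\end{theorem}

\begin{theorem}[Existence]\label{T3}
Let $a=b\equiv1$ and $f(0)=g(0)=0$. Under the assumptions of Theorem \ref{T1}, or of either part of Theorem \ref{T2}, problem \eqref{P} has a solution for every $\la>0$ with $\la^2f'(0)g'(0)<\la_1^2$.
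\end{theorem}

\begin{theorem}[Above the hyperbola]\label{T4}
Let $\Omega$ be the unit disc, $a=b\equiv1$, $f(0)=g(0)=0$ and $\frac1p+\frac1q<1$. There is $\la_*>0$ such that \eqref{P} has no solution for $\la<\la_*$. If moreover $f'(0),g'(0)>0$, there are solutions $(\la_n,u_n,v_n)$ with $\la_n\to\bar\la\in(0,\infty)$ and $\|u_n\|_\infty,\|v_n\|_\infty\to\infty$.
\end{theorem}

For the model system these results give a complete alternative.

\begin{corollary}\label{C}
Let $p,q>0$, and consider \eqref{P} with $a=b\equiv1$, $f(s)=se^{s^p}$ and $g(s)=se^{s^q}$. The following are equivalent:

$i)$ $\frac1p+\frac1q\ge1$;

$ii)$ for every $\Omega$ and every $\la\in(0,\la_1)$ there is a solution;

$iii)$ for every $\Omega$, solutions are bounded in $L^\infty(\Omega)$ when $\la$ ranges in a compact subset of $(0,\infty)$.
\end{corollary}

\begin{remark}
If $p\ne q$ on the hyperbola, one of the two exponents exceeds $2$. Hence Theorem \ref{T2} $ii)$ applies, with $k=1$, whenever $f'(0),g'(0)>0$, and no condition on $\alpha$ and $\beta$ is needed. This is an effect of the coupling: the two components have different sizes away from the peak, and the larger one produces a source term which is too big for the smaller one. For a single equation the power in front of $e^{s^2}$ does matter, see the nonexistence result of \cite{FR}.
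\end{remark}

\begin{remark}
For $p=q=2$ and $\alpha=\beta=1$, Theorem \ref{T2} $i)$ gives $\|u\|_\infty\le C\la^{-1/2}$. This is the rate found in \cite{DT} for scalar solutions of bounded energy. We make no claim on the hyperbola when both conditions of Theorem \ref{T2} fail, nor above it for domains other than a disc.
\end{remark}

Our proof follows the scheme of Grossi and Naimen \cite[Section 4]{GN}. They rescale the solution at a maximum point, as in \cite{AS,AD}, and list the possible limit problems. Then they discard, by Fatou's lemma, each limit whose mass exceeds what the solution can carry. In their case only the regular Liouville bubble survives. For \eqref{P} the limit problem is, up to constants, the Liouville system
\[
-\Delta w=e^z,\qquad-\Delta z=e^w\qquad\text{in }\R^2.
\]
Its masses $M=\int e^z$ and $N=\int e^w$ are not quantized. They are only linked by $\frac1M+\frac1N=\frac1{4\pi}$, see \cite{CK,CSW}.

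In \cite{GN} the admissible mass is fixed by the energy of a minimizer. We have no energy bound, and we use the positivity of the solution instead, which gives $M\le4\pi p$ and $N\le4\pi q$. (A comparison of the maximum with its Green potential is also used in \cite{KS} for the planar Lane--Emden system.) Thus no limit profile survives below the hyperbola. On the hyperbola only the masses $(4\pi p,4\pi q)$ survive, and Theorem \ref{T2} comes from the next order of the same comparison.

Section \ref{s2} contains the scaling and the mass estimates. The limit profile is identified in Section \ref{s3}, and the finer analysis on the hyperbola is done in Section \ref{s4}. Section \ref{s5} concerns radial solutions above the hyperbola. The theorems are proved in Section \ref{s6}, and two auxiliary lemmas in Appendix \ref{sA}.

We write $D(x,r)$ for the disc of center $x$ and radius $r$, and $D_r=D(0,r)$. We set $F(s)=\int_0^sf$ and $G(s)=\int_0^sg$. The letters $c,C$ denote positive constants independent of $n$, and $\xi_n\sim\zeta_n$ means $\xi_n/\zeta_n\to1$.

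\section{Mass estimates for $(u_n,v_n)$}\label{s2}
We first keep the maximum points away from the boundary. The argument is that of de Figueiredo, Lions and Nussbaum \cite{FLN}, and we check that it applies to \eqref{P}.

\begin{lemma}\label{Lbd}
There is $d>0$, depending only on $\Omega$, $a$ and $b$, such that each component of any solution of \eqref{P} attains its maximum at some point at distance at least $d$ from $\partial\Omega$.
\end{lemma}
\begin{proof}
Fix a small $\rho>0$ such that at every $x_0\in\partial\Omega$ there is an exterior tangent disc of radius $\rho$. By a similarity we map this disc to $D_1$ and $x_0$ to $e_1=(1,0)$. Then we apply the inversion $x\mapsto x/|x|^2$. We obtain a solution $(u^*,v^*)$ of \eqref{P} in a domain $\Omega^*\subset D_1$ with $e_1\in\partial\Omega^*$. The new weight $a^*$ is $\rho^2|y|^{-4}$ times $a$ evaluated at the preimage of $y$. Hence
\[
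\partial_1\log a^*(y)\le|y|^{-2}(-4y_1+C\rho)<0\qquad\text{for }y\in\Omega^*,\ y_1\ge\tfrac12,
\]
if $\rho$ is small, and the same holds for $b^*$.

The cap $\Sigma_\ell=\Omega^*\cap\{y_1>\ell\}$ lies in $D(e_1,\sqrt{2(1-\ell)})$, and near $e_1$ the set $\Omega^*$ is a subgraph in the direction $e_1$. So there is $\e\in(0,\frac14)$, independent of $x_0$, such that for $\ell\in[1-\e,1)$ and $y\in\Sigma_\ell$ the segment from $y$ to $y^\ell=(2\ell-y_1,y_2)$ lies in $\Omega^*$. Set $U_\ell(y)=u^*(y^\ell)-u^*(y)$, and define $V_\ell$ in the same way. By the monotonicity of the weights and of $f$ and $g$,
\[
-\Delta U_\ell\ge c_1V_\ell,\quad-\Delta V_\ell\ge c_2U_\ell\ \text{ in }\Sigma_\ell,\qquad U_\ell,V_\ell\ge0\ \text{ on }\partial\Sigma_\ell,
\]
where the functions $c_1,c_2\ge0$ are bounded uniformly in $\ell$.

Test these inequalities with the negative parts $U_\ell^-$ and $V_\ell^-$. The Poincar\'e inequality shows that $U_\ell,V_\ell\ge0$ as soon as $\{U_\ell<0\}\cup\{V_\ell<0\}$ has small measure. This is the case for $\ell$ close to $1$. Moreover, whenever $U_\ell,V_\ell\ge0$, both functions are superharmonic. They are positive on $\partial\Sigma_\ell\cap\{y_1>\ell\}$, hence in $\Sigma_\ell$, and so the smallness of the measure persists when $\ell$ is slightly decreased. As in \cite{BN}, we conclude that $U_\ell,V_\ell\ge0$ for all $\ell\in[1-\e,1)$.

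Therefore $u$ and $v$ are nondecreasing along the inner normal at $x_0$, on a length at least $\rho\e$. The lemma follows.
\end{proof}

In this section and in the next two, $(\la_n,u_n,v_n)$ is a sequence of solutions of \eqref{P}, and $\gamma_n=\|u_n\|_\infty$, $\eta_n=\|v_n\|_\infty$. We assume
\begin{equation}\label{BU}
\la_n\le\Lambda,\qquad L_n:=\log\big(1+f(\gamma_n)+g(\eta_n)\big)\to\infty,\qquad\log\la_n=o(L_n),
\end{equation}
and we pass freely to subsequences.

In view of Theorem \ref{T3}, we also allow $f$ and $g$ to be replaced in the $n$-th system by $f(s)+\theta_ns$ and $g(s)+\theta_ns$, with $\theta_n\in[0,1]$. At infinity this changes $\vp$, $\psi$ and their first two derivatives by $O(s^{-K})$ for every $K$, uniformly in $n$. So \eqref{H}, \eqref{H2} and Lemma \ref{LA1} hold uniformly, and we leave $\theta_n$ out of the notation.

The maximum principle gives $\gamma_n\le Cg(\eta_n)$ and $\eta_n\le Cf(\gamma_n)$. Thus both $\gamma_n$ and $\eta_n$ tend to infinity. Put
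\[
A_n=\la_n\vp'(\gamma_n)g(\eta_n),\qquad B_n=\la_n\psi'(\eta_n)f(\gamma_n).
\]
Exchanging the two equations if necessary, we assume that $A_n\ge B_n$. We define
\[
\mu_n=A_n^{-1/2},\qquad\tau_n=\log A_n,\qquad I_n=\gamma_n\vp'(\gamma_n),\qquad J_n=\eta_n\psi'(\eta_n).
\]
By Lemma \ref{LA1} $i)$ and \eqref{BU},
\begin{equation}\label{logs}
\log A_n=\psi(\eta_n)+o(L_n),\qquad\log B_n=\vp(\gamma_n)+o(L_n).
\end{equation}
Since $L_n=\max\{\vp(\gamma_n),\psi(\eta_n)\}+O(1)$, it follows that
\begin{equation}\label{IJ}
\tau_n\sim L_n,\qquad\mu_n\to0,\qquad I_n\le(p+o(1))\tau_n,\qquad J_n\le(q+o(1))\tau_n.
\end{equation}

Let $x_n$ be a maximum point of $v_n$ with $D(x_n,d)\subset\Omega$. For $|y|\le d/\mu_n$ we set
\[
w_n(y)=\vp'(\gamma_n)\big(u_n(x_n+\mu_ny)-\gamma_n\big),\qquad z_n(y)=\psi'(\eta_n)\big(v_n(x_n+\mu_ny)-\eta_n\big).
\]
These functions satisfy
\begin{equation}\label{resc}
\begin{cases}
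-\Delta w_n=P_n:=a\,\dfrac{g(v_n)}{g(\eta_n)},\qquad-\Delta z_n=Q_n:=\dfrac{B_n}{A_n}\,b\,\dfrac{f(u_n)}{f(\gamma_n)},\\[3mm]
-I_n\le w_n\le0,\qquad-J_n\le z_n\le0,\qquad z_n(0)=0,
\end{cases}
\end{equation}
where $a,b,u_n,v_n$ are evaluated at $x_n+\mu_ny$. In particular $0\le P_n,Q_n\le C$. The local masses are
\begin{equation}\label{mass}
\begin{split}
M_n(r)&=\int_{D_r}P_n\,dy=\la_n\vp'(\gamma_n)\int_{D(x_n,\mu_nr)}a\,g(v_n)\,dx,\\
N_n(r)&=\int_{D_r}Q_n\,dy=\la_n\psi'(\eta_n)\int_{D(x_n,\mu_nr)}b\,f(u_n)\,dx.
\end{split}
\end{equation}
The next lemma plays the role of the energy estimates of \cite{GN}.

\begin{lemma}\label{Lmass}
We have
\begin{equation}\label{budget}
\int_0^{d/\mu_n}M_n(r)\frac{dr}r\le2\pi I_n,\qquad\int_0^{d/\mu_n}N_n(r)\frac{dr}r\le2\pi J_n.
\end{equation}
Consequently, for each $R>0$,
\begin{equation}\label{budget2}
\limsup_{n\to\infty}M_n(R)\le4\pi p,\qquad\limsup_{n\to\infty}N_n(R)\le4\pi q.
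\end{equation}
\end{lemma}
\begin{proof}
The mean $\bar w_n(r)$ of $w_n$ over $\partial D_r$ satisfies $-2\pi r\bar w_n'(r)=M_n(r)$. It takes its values in $[-I_n,0]$, and an integration gives the first inequality in \eqref{budget}. Since $M_n$ is nondecreasing, we deduce
\[
M_n(R)\Big(\frac{\tau_n}2+\log\frac dR\Big)\le2\pi I_n,
\]
and we conclude by \eqref{IJ}. The proof for $N_n$ is the same.
\end{proof}

\section{Behavior of $(u_n,v_n)$ near the maximum point}\label{s3}
We may assume that $x_n\to x_0$ and $B_n/A_n\to\vartheta\in[0,1]$. Note that $x_n$ need not be a maximum point of $u_n$, and that the two equations may a priori have different scales.

\begin{proposition}\label{Plocal}
We have $\vartheta>0$, and $(w_n,z_n)\to(w,z)$ in $C^1_{\rm loc}(\R^2)$, where $w,z\le0$ and
\begin{equation}\label{lim}
-\Delta w=a(x_0)e^z=:P,\qquad-\Delta z=\vartheta b(x_0)e^w=:Q\qquad\text{in }\R^2.
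\end{equation}
Moreover $P_n\to P$ and $Q_n\to Q$ locally uniformly. The masses $M=\int_{\R^2}P$ and $N=\int_{\R^2}Q$ satisfy
\begin{equation}\label{MN}
M\le4\pi p,\qquad N\le4\pi q,\qquad\frac1M+\frac1N=\frac1{4\pi}.
\end{equation}
\end{proposition}
\begin{proof}
The functions $-w_n$ and $-z_n$ are nonnegative and have bounded Laplacians. Since $z_n(0)=0$, the Harnack inequality and elliptic estimates give $z_n\to z\le0$ in $C^1_{\rm loc}(\R^2)$, with $z(0)=0$. By Lemma \ref{LA1} $ii)$, $P_n\to a(x_0)e^z$ locally uniformly. Then \eqref{budget2} yields
\begin{equation}\label{fin}
a(x_0)\int_{\R^2}e^z\,dy\le4\pi p.
\end{equation}
We distinguish two cases.
\vskip0.1cm
{\bf Case 1: $\vartheta=0$ or $w_n(0)\to-\infty$. This is impossible.}\\
We claim that $Q_n\to0$ locally uniformly. This is clear if $\vartheta=0$. If $w_n(0)\to-\infty$, the Harnack inequality gives $w_n\to-\infty$ locally uniformly. So, for any $K>0$, on any compact set and for large $n$,
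\[
\frac{f(u_n)}{f(\gamma_n)}\le\frac{f(\gamma_n-K/\vp'(\gamma_n))}{f(\gamma_n)}\to e^{-K},
\]
which proves the claim. Hence $z$ is harmonic and bounded above, and so $z\equiv0$. This contradicts \eqref{fin}.
\vskip0.1cm
{\bf Case 2: $\vartheta>0$ and $w_n(0)$ is bounded.}\\
Now $w_n\to w\le0$ in $C^1_{\rm loc}(\R^2)$ as well, and $Q_n\to Q$ locally uniformly by Lemma \ref{LA1} $ii)$. This gives \eqref{lim}. The inequalities in \eqref{MN} follow from \eqref{budget2}, and the identity from Lemma \ref{LA2}.
\end{proof}

\begin{corollary}\label{Clocal}
A sequence of solutions satisfying \eqref{BU} can exist only if $\frac1p+\frac1q\le1$. If equality holds, then $M=4\pi p$ and $N=4\pi q$.
\end{corollary}
\begin{proof}
By \eqref{MN}, we have $1=\frac{4\pi}M+\frac{4\pi}N\ge\frac1p+\frac1q$.
\end{proof}

\section{Behavior of $(u_n,v_n)$ on the hyperbola}\label{s4}
In this section we assume \eqref{hyp} and \eqref{H2}, so that $p,q>1$. Since $\vartheta>0$, we have $\log B_n=\tau_n+O(1)$. From \eqref{logs} and \eqref{H2} we then obtain
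\begin{equation}\label{sizes}
\gamma_n^p\sim\eta_n^q\sim\tau_n,\qquad\vp'(\gamma_n)\sim p\,\tau_n^{1/q},\qquad\psi'(\eta_n)\sim q\,\tau_n^{1/p}.
\end{equation}
Our aim is the following inequality.

\begin{proposition}\label{Pcrit}
There are $c,C>0$ such that, for large $n$,
\[
\kappa\log\tau_n+\log\la_n+c\la_n\Big(\tau_n^{1/p}f\big(c\tau_n^{-1/q}\big)+\tau_n^{1/q}g\big(c\tau_n^{-1/p}\big)\Big)\le C.
\]
\end{proposition}

We need the identity in \eqref{MN} for finite $n$, with an error $O(1/\tau_n)$. The first step shows that the limit profile leaves no room for further mass in a very large disc. Put $\rho_n=\mu_n^{-1/2}=e^{\tau_n/4}$.

\begin{lemma}\label{Lneck}
We have $M_n(\rho_n)\to4\pi p$ and $N_n(\rho_n)\to4\pi q$.
\end{lemma}
\begin{proof}
For fixed $R$, inequality \eqref{budget} gives
\[
M_n(R)\log\frac{\rho_n}R+M_n(\rho_n)\log\frac d{\mu_n\rho_n}\le2\pi(p+o(1))\tau_n.
\]
Both logarithms equal $\tau_n/4+O(1)$. Hence $\limsup_n\big(M_n(R)+M_n(\rho_n)\big)\le8\pi p$. On the other hand $M_n(\rho_n)\ge M_n(R)$, and $\lim_{R\to\infty}\lim_nM_n(R)=4\pi p$ by Corollary \ref{Clocal}. The claim for $M_n$ follows, and $N_n$ is treated in the same way.
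\end{proof}

Fix $\sigma\in(0,\frac14]$ with $1+2\sigma\le\min\{p,q\}$, and set $R_n=\tau_n^{1/\sigma}$.

\begin{lemma}\label{Ldecay}
For $|y|\le4R_n$ we have
\begin{equation}\label{decay}
|w_n(y)|+|z_n(y)|\le C\log(2+|y|),\qquad P_n(y)+Q_n(y)\le C(1+|y|)^{-2-2\sigma}.
\end{equation}
For $|y|\le2R_n$ we have
\begin{equation}\label{grad}
\nabla w_n(y)=-\frac1{2\pi}\int_{D_{4R_n}}\frac{y-\xi}{|y-\xi|^2}P_n(\xi)\,d\xi+O\Big(\frac1{R_n}\Big),\qquad|\nabla w_n(y)|\le\frac C{1+|y|},
\end{equation}
and the same holds with $(z_n,Q_n)$ in place of $(w_n,P_n)$.
\end{lemma}
\begin{proof}
In $D_{\rho_n}$, write $w_n$ as the Green potential of $P_n$ plus a harmonic function. The latter is bounded by $I_n\le C\tau_n$. For $|y|\le\rho_n/2$, the regular part of the Green function has gradient $O(1/\rho_n)$. Since $M_n(\rho_n)\le C$, we get
\begin{equation}\label{grad0}
\nabla w_n(y)=-\frac1{2\pi}\int_{D_{\rho_n}}\frac{y-\xi}{|y-\xi|^2}P_n(\xi)\,d\xi+O\Big(\frac{\tau_n}{\rho_n}\Big)\qquad\text{for }|y|\le\frac{\rho_n}2.
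\end{equation}
Now $w_n(0)$ is bounded and $\tau_nR_n/\rho_n\to0$. So, for $|y|\le4R_n$,
\begin{equation}\label{rep}
w_n(y)=\frac1{2\pi}\int_{D_{\rho_n}}\log\frac{|\xi|}{|y-\xi|}\,P_n(\xi)\,d\xi+O(1).
\end{equation}
The kernel satisfies
\begin{equation}\label{ker}
-\log(1+|y|)-\log^+\frac1{|\xi|}\le\log\frac{|\xi|}{|y-\xi|}\le\log(1+|y|)+\log^+\frac1{|y-\xi|}.
\end{equation}
As $P_n$ is bounded in $L^1(D_{\rho_n})$ and in $L^\infty$, this gives $|w_n(y)|\le C\log(2+|y|)$.

Let $\e=4\pi\sigma/3$. By Corollary \ref{Clocal} and Lemma \ref{Lneck}, there is $R\ge1$ such that, for large $n$,
\[
M_n(R)\ge4\pi p-\e,\qquad M_n(\rho_n)-M_n(R)\le2\e.
\]
Let $2R\le|y|\le4R_n$. For $|\xi|\le R$ the kernel in \eqref{rep} is at most $\log(2R/|y|)\le0$. For the other values of $\xi$ we use \eqref{ker}. We find
\[
w_n(y)\le-\frac{4\pi p-3\e}{2\pi}\log|y|+C\le-(2+2\sigma)\log|y|+C.
\]
On $D_{4R_n}$ we have $w_n^2\le C\log^2\tau_n=o(\tau_n)$. Hence Lemma \ref{LA1} $ii)$ gives $Q_n\le Ce^{w_n}$ there. The same argument applies to $z_n$ and gives $P_n\le Ce^{z_n}$. This proves \eqref{decay}.

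Finally, let $|y|\le2R_n$. The region $|\xi|\ge4R_n$ contributes $O(1/R_n)$ to \eqref{grad0}, which gives the formula in \eqref{grad}. The bound on $|\nabla w_n|$ follows by splitting the integral at $|\xi-y|=\frac12(1+|y|)$ and using \eqref{decay}.
\end{proof}

Set $M_n^*=M_n(R_n)$ and $N_n^*=N_n(R_n)$. By Corollary \ref{Clocal} and Lemma \ref{Lneck}, they converge to $4\pi p$ and $4\pi q$.

\begin{lemma}\label{Lpoh}
We have
\[
\frac{4\pi}{M_n^*}+\frac{4\pi}{N_n^*}=1+O\Big(\frac1{\tau_n}\Big).
\]
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(D_2)$ with $\chi=1$ on $D_1$, and let $X(y)=\chi(y/R_n)\,y$. The fields $X$ are uniformly Lipschitz. By \eqref{decay} and $2\sigma<1$,
\begin{equation}\label{tails}
\int_{D_{4R_n}\setminus D_{R_n}}(P_n+Q_n)\,dy+\frac1{R_n}\int_{D_{2R_n}}|y|(P_n+Q_n)\,dy\le CR_n^{-2\sigma}=\frac C{\tau_n^2}.
\end{equation}
Differentiating $Q_n$ gives
\[
\nabla Q_n=Q_n\Big(\frac{\vp'(u_n)}{\vp'(\gamma_n)}\nabla w_n+\mu_n\frac{\nabla b}b\Big).
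\]
By Lemma \ref{LA1} $ii)$ and Lemma \ref{Ldecay}, on $D_{2R_n}$ we therefore have
\[
|X\cdot(\nabla Q_n-Q_n\nabla w_n)|\le CQ_n\Big(\frac{\log(2+|y|)}{\tau_n}+\mu_nR_n\Big).
\]
The integral of the right hand side is $O(1/\tau_n)$. The same holds for $X\cdot(\nabla P_n-P_n\nabla z_n)$. We integrate by parts, and then use \eqref{grad} and \eqref{tails}:
\[
\begin{split}
2(M_n^*+N_n^*)&=\int(P_n+Q_n)\operatorname{div}X\,dy+O(1/\tau_n)\\
&=-\int X\cdot(Q_n\nabla w_n+P_n\nabla z_n)\,dy+O(1/\tau_n)\\
&=\frac1{2\pi}\int_{D_{4R_n}}\int_{D_{4R_n}}\frac{(X(y)-X(\xi))\cdot(y-\xi)}{|y-\xi|^2}\,Q_n(y)P_n(\xi)\,dy\,d\xi+O(1/\tau_n).
\end{split}
\]
The last kernel is uniformly bounded, and equals $1$ on $D_{R_n}\times D_{R_n}$. By \eqref{tails}, the right hand side is thus $M_n^*N_n^*/(2\pi)+O(1/\tau_n)$. Dividing by $M_n^*N_n^*/(2\pi)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcrit}]
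The Green function of $D(x_n,d)$ is bounded below by a positive constant on $D(x_n,d/2)\times D(x_n,d/2)$. Since $u_n,v_n\ge0$, we get from \eqref{mass} and \eqref{sizes} that, in $D(x_n,d/2)$,
\[
u_n\ge\frac{cM_n^*}{\vp'(\gamma_n)}\ge c\tau_n^{-1/q},\qquad v_n\ge\frac{cN_n^*}{\psi'(\eta_n)}\ge c\tau_n^{-1/p}.
\]
With this $c$, put $E_n=\la_n\tau_n^{1/p}f(c\tau_n^{-1/q})$ and $E_n'=\la_n\tau_n^{1/q}g(c\tau_n^{-1/p})$.

By \eqref{decay} and the monotonicity of $N_n$, we have $N_n(r)\ge N_n^*-Cr^{-2\sigma}$ for $1\le r\le d/\mu_n$. For $r\ge d/(2\mu_n)$ we add in \eqref{mass} the contribution of $D(x_n,d/2)\setminus D(x_n,\mu_nR_n)$, whose area is bounded below. This gives $N_n(r)\ge N_n^*+c'E_n$ for such $r$, with $c'>0$. Inserting both bounds in \eqref{budget}, we obtain
\[
N_n^*\frac{\tau_n}2-C+c'E_n\log2\le2\pi J_n.
\]
We divide by $N_n^*J_n/2$, and recall that $N_n^*\to4\pi q$ and $J_n\sim q\tau_n$. Arguing in the same way with $M_n$, we get, for some $c''>0$,
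\[
\frac{\tau_n}{J_n}\le\frac{4\pi}{N_n^*}+\frac{C-c''E_n}{\tau_n},\qquad\frac{\tau_n}{I_n}\le\frac{4\pi}{M_n^*}+\frac{C-c''E_n'}{\tau_n}.
\]
Then Lemma \ref{Lpoh} yields
\begin{equation}\label{up}
\frac{\tau_n}{I_n}+\frac{\tau_n}{J_n}\le1+\frac{C-c''(E_n+E_n')}{\tau_n}.
\end{equation}

It remains to estimate the left hand side from below. By \eqref{H2} and \eqref{sizes},
\[
\tau_n=\log B_n+O(1)=\log\la_n+\gamma_n^p+\frac{\alpha+1}p\log\tau_n+O(1),\qquad I_n=p\gamma_n^p+O(1).
\]
Thus $I_n=p(\tau_n-e_n)$, where $e_n=\frac{\alpha+1}p\log\tau_n+\log\la_n+O(1)=o(\tau_n)$. Starting from $A_n$ we find in the same way $J_n=q(\tau_n-e_n')$, where $e_n'=\frac{\beta+1}q\log\tau_n+\log\la_n+O(1)$. Since $(1-x)^{-1}\ge1+x$ for $x<1$,
\[
\frac{\tau_n}{I_n}+\frac{\tau_n}{J_n}\ge\frac1p\Big(1+\frac{e_n}{\tau_n}\Big)+\frac1q\Big(1+\frac{e_n'}{\tau_n}\Big)\ge1+\frac{\kappa\log\tau_n+\log\la_n-C}{\tau_n}.
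\]
Together with \eqref{up}, this proves the proposition.
\end{proof}

\begin{remark}
The masses of the profile depend on $p$ and $q$, but its energy does not. Indeed, by \eqref{mass} and \eqref{sizes},
\[
\lim_{R\to\infty}\lim_{n\to\infty}\la_n\int_{D(x_n,R\mu_n)}a\,v_ng(v_n)\,dx=M\lim_{n\to\infty}\frac{\eta_n}{\vp'(\gamma_n)}=4\pi.
\]
The same limit is obtained with $b\,u_nf(u_n)$ in place of $a\,v_ng(v_n)$.
\end{remark}

\section{Behavior of radial solutions above the hyperbola}\label{s5}
Here we use a Pohozaev identity with a logarithmic weight, written in the Emden--Fowler variable that Atkinson and Peletier \cite{AP} used for a single equation.

\begin{proposition}\label{Pabove}
Let $\Omega=D_1$, $a=b\equiv1$, $f(0)=g(0)=0$ and $\frac1p+\frac1q<1$. There is $\la_*>0$ such that \eqref{P} has no radial solution for $\la<\la_*$.
\end{proposition}
\begin{proof}
Given a radial solution, let $U(t)$ and $V(t)$ be the values of $u$ and $v$ at $|x|=e^{-t}$, for $t\ge0$. Then
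\[
-U''=\la e^{-2t}g(V),\qquad-V''=\la e^{-2t}f(U),\qquad U(0)=V(0)=0.
\]
Moreover $U,V$ are bounded and $U',V'=O(e^{-2t})$. Set $m=U'(0)+V'(0)$. By concavity, $m>0$ and $U+V\le mt$. An integration by parts gives
\[
\frac1\la\int_0^\infty U'V'\,dt=\int_0^\infty e^{-2t}Uf(U)\,dt=\int_0^\infty e^{-2t}Vg(V)\,dt=:S.
\]
The function $H=U'V'+\la e^{-2t}(F(U)+G(V))$ satisfies $H'=-2\la e^{-2t}(F(U)+G(V))$. Integrating $(tH)'$ over $(0,\infty)$, we get
\begin{equation}\label{poh}
S=\int_0^\infty(2t-1)e^{-2t}\big(F(U)+G(V)\big)\,dt.
\end{equation}

Choose $\e\in(0,1)$ such that $\nu:=(1-\e)^{-2}\big(\frac1p+\frac1q\big)<1$. We claim that, for all $s,t\ge0$,
\begin{equation}\label{split}
2tF(s)\le\frac{sf(s)}{(1-\e)^2p}+Cts\,e^{2(1-\e)t}.
\end{equation}
By Lemma \ref{LA1} $iii)$, there is $s_0$ such that $(1-\e)p\,\vp(s)F(s)\le sf(s)$ for $s\ge s_0$. If $s\ge s_0$ and $\vp(s)\ge2(1-\e)t$, the first term in \eqref{split} is thus enough. Otherwise $f(s)\le Ce^{2(1-\e)t}$, and the second term is enough, because $F(s)\le sf(s)$. This proves the claim.

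The analogous inequality holds for $G$, and \eqref{poh} becomes
\[
S\le\nu S+Cm\int_0^\infty t^2e^{-2\e t}\,dt.
\]
Hence $S\le Cm$, where $C$ depends only on $f$ and $g$. Finally, $f(0)=0$ gives $f(s)\le Cs+sf(s)$ for all $s\ge0$, and likewise for $g$. Therefore
\[
m=\la\int_0^\infty e^{-2t}\big(g(V)+f(U)\big)\,dt\le\la(Cm+2S)\le C\la m.
\]
Since $m>0$, we conclude that $\la\ge1/C$.
\end{proof}

\section{Proof of the main theorems}\label{s6}
\begin{proof}[Proof of Theorem \ref{T1}]
If the estimate fails, there are solutions with $\la_n\le\Lambda$ and $L_n/(1+|\log\la_n|)\to\infty$. They satisfy \eqref{BU}, which contradicts Corollary \ref{Clocal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
$i)$ Suppose that $\la_n\le\Lambda$ and $\la_n(\gamma_n^p+\eta_n^q)^\kappa\to\infty$. Then $L_n\to\infty$ and $\la_nL_n^\kappa\to\infty$, so \eqref{BU} holds. By \eqref{IJ}, $\kappa\log\tau_n+\log\la_n\to\infty$. This contradicts Proposition \ref{Pcrit}.

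$ii)$ An unbounded sequence of solutions with $\la_n$ in a compact subset of $(0,\infty)$ satisfies \eqref{BU} along a subsequence. Suppose for instance that $f(s)\ge cs^k$ near $0$, with $k<q-1$. Then Proposition \ref{Pcrit} gives
\[
\kappa\log\tau_n+c\,\tau_n^{(q-1-k)/q}\le C,
\]
which is impossible since $\tau_n\to\infty$. The condition on $g$ is symmetric.
\end{proof}

As explained in Section \ref{s2}, both proofs give bounds which are uniform for the nonlinearities $f(s)+\theta s$ and $g(s)+\theta s$, $\theta\in[0,1]$.

For the remaining theorems we use the fixed point index, as in \cite{Am,FLN}. Let $a=b\equiv1$ and $f(0)=g(0)=0$. On the cone $\mathcal K$ of pairs of nonnegative functions in $C(\overline\Omega)$, consider the compact maps
\[
\Phi_{\la,\theta}(u,v)=\la(-\Delta)^{-1}\big(g(v)+\theta v,\ f(u)+\theta u\big).
\]
By elliptic regularity and the strong maximum principle, their nonzero fixed points are classical solutions with both components positive.

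\begin{lemma}\label{Lindex}
Consider a path of parameters in $(0,\infty)\times[0,1]$ from $(\la,0)$ to $(\Lambda,\theta_1)$, along which the fixed points of $\Phi$ are uniformly bounded. Suppose that $\la^2f'(0)g'(0)<\la_1^2$, and that
\[
\Lambda\big(\min\{f(s),g(s)\}+\theta_1s\big)\ge2\la_1s\qquad\text{for all }s\ge0.
\]
Then \eqref{P} has a solution for the parameter $\la$.
\end{lemma}
\begin{proof}
Let $\phi_1>0$ be the first eigenfunction, and let $R$ exceed the norms of all the fixed points. If $(u,v)=\Phi_{\Lambda,\theta_1}(u,v)+\varrho(\phi_1,\phi_1)$ with $\varrho\ge0$, then
\[
\int_\Omega(u+v)\phi_1\,dx\ge2\int_\Omega(u+v)\phi_1\,dx,
\]
so that $u=v=0$. By \cite[Lemma 12.1]{Am}, $\Phi_{\Lambda,\theta_1}$ has index $0$ on the ball of radius $R$ in $\mathcal K$. By homotopy invariance, so has $\Phi_{\la,0}$.

Near $s=0$ we have $f(s)\le c_1s$ and $g(s)\le c_2s$, with $\la^2c_1c_2<\la_1^2$. Let $(u,v)=\varrho\,\Phi_{\la,0}(u,v)$, with $\varrho\in[0,1]$ and $(u,v)$ small. Then
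\[
\la_1\int_\Omega u\phi_1\,dx\le\la c_2\int_\Omega v\phi_1\,dx,\qquad\la_1\int_\Omega v\phi_1\,dx\le\la c_1\int_\Omega u\phi_1\,dx,
\]
and again $u=v=0$. So $\Phi_{\la,0}$ has index $1$ on a small ball. By additivity it has a nonzero fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Lemma \ref{Lindex} to the segment from $(\la,0)$ to $(2\la_1,1)$. The required bounds are given by Theorems \ref{T1} and \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $f$ and $g$ are nondecreasing, all solutions in the disc are radial by Troy's theorem \cite{Tr}. So the first assertion is Proposition \ref{Pabove}.

If $f'(0),g'(0)>0$, then $f(s),g(s)\ge cs$ for all $s\ge0$. Take $\la<\la_*$ so small that $\la^2f'(0)g'(0)<\la_1^2$, and consider the segment from $(\la,0)$ to $(2\la_1/c,0)$. The conclusion of Lemma \ref{Lindex} is false, so the solutions along this segment are unbounded. As observed in Section \ref{s2}, if one component is unbounded then so is the other.
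\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here \eqref{H2} holds with $\alpha=\beta=1$, so $\kappa>0$. Thus $i)$ implies $ii)$ and $iii)$ by Theorems \ref{T1}, \ref{T2} and \ref{T3}. If $i)$ fails, then both $ii)$ and $iii)$ fail in the disc by Theorem \ref{T4}.
\end{proof}

\appendix
\section{Two auxiliary facts}\label{sA}
\begin{lemma}\label{LA1}
Let $f$ be of order $p$. The following hold as $s\to\infty$.

$i)$ $\vp'(s)=s^{p-1+o(1)}$, $\vp(s)=s^{p+o(1)}$ and $s\vp'(s)\sim p\,\vp(s)$. In particular, $\log\vp'(s)=o(\vp(s))$.

$ii)$ Uniformly for $-\frac12s\vp'(s)\le y\le0$, the point $s_y=s+y/\vp'(s)$ satisfies
\[
\frac{\vp'(s_y)}{\vp'(s)}=1+O\Big(\frac{|y|}{\vp(s)}\Big),\qquad\log\frac{f(s_y)}{f(s)}=y+O\Big(\frac{y^2}{\vp(s)}\Big).
\]

$iii)$ $sf(s)\sim p\,\vp(s)F(s)$.
\end{lemma}
\begin{proof}
The first two formulas in $i)$ follow by integrating $(\log\vp')'=(p-1+o(1))/s$. The third follows from l'H\^opital's rule, since $(s\vp')'/\vp'\to p$.

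In $ii)$ we have $s_y\in[s/2,s]$. Hence
\[
|\log\vp'(s_y)-\log\vp'(s)|\le C\,\frac{s-s_y}s=\frac{C|y|}{s\vp'(s)}.
\]
This gives the first formula, and an integration in $y$ gives the second.

Finally, $(f/\vp')'=f\,(1-\vp''/\vp'^2)\sim f$. Thus $F\sim f/\vp'$, and $iii)$ follows from $i)$.
\end{proof}

The next identity is well known for Liouville systems \cite{CK,CSW}. We include a proof which needs no decay estimate.

\begin{lemma}\label{LA2}
Let $w,z\le0$ solve $-\Delta w=c_1e^z=:P$ and $-\Delta z=c_2e^w=:Q$ in $\R^2$, with $c_1,c_2>0$. If $M=\int P$ and $N=\int Q$ are finite, then $\frac1M+\frac1N=\frac1{4\pi}$.
\end{lemma}
\begin{proof}
Since $P\in L^1\cap L^\infty$, the potential
\[
\tilde w(y)=\frac1{2\pi}\int_{\R^2}\log\frac{1+|\xi|}{|y-\xi|}\,P(\xi)\,d\xi
\]
is well defined. From $|y-\xi|\le(1+|y|)(1+|\xi|)$ we get $\tilde w(y)\ge-\frac M{2\pi}\log(1+|y|)$. The harmonic function $w-\tilde w$ is then bounded above by $C\log(1+|y|)$, so it is constant. Therefore
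\[
\nabla w(y)=-\frac1{2\pi}\int_{\R^2}\frac{y-\xi}{|y-\xi|^2}P(\xi)\,d\xi,
\]
and the same holds for $z$ and $Q$.

Let $X(y)=\chi(y/R)\,y$, with $\chi$ as in the proof of Lemma \ref{Lpoh}. Since $\nabla Q=Q\nabla w$ and $\nabla P=P\nabla z$, an integration by parts gives
\[
\int_{\R^2}(P+Q)\operatorname{div}X\,dy=\frac1{2\pi}\int_{\R^2}\int_{\R^2}\frac{(X(y)-X(\xi))\cdot(y-\xi)}{|y-\xi|^2}\,Q(y)P(\xi)\,dy\,d\xi.
\]
The Lipschitz constant of $X$ does not depend on $R$. Letting $R\to\infty$, dominated convergence yields $2(M+N)=MN/(2\pi)$.
\end{proof}

\end{document}
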